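\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\makeatletter\let\c@equation\c@subsubsection\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{quest}[subsubsection]{Question}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}\newcommand{\sZ}{\mathcal Z}
\newcommand{\sS}{\mathcal S}\newcommand{\sU}{\mathcal U}\newcommand{\sV}{\mathcal V}
\newcommand{\sA}{\mathcal A}\newcommand{\sC}{\mathcal C}\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}\newcommand{\sG}{\mathcal G}
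\newcommand{\sL}{\mathcal L}\newcommand{\sN}{\mathcal N}\newcommand{\sO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\g}{\mathfrak g}
\newcommand{\Ran}{R^{\mathrm{dAff}}}\newcommand{\fg}{\mathrm{fg}}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator*{\colim}{colim}

\title[Atiyah--Segal completion in positive and mixed characteristic]{Atiyah--Segal completion for stacks with reductive stabilizers: positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

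\begin{document}

\begin{abstract}
We prove Atiyah--Segal completion theorems in positive and mixed characteristic for stacks whose stabilizers are not linearly reductive. The main theorem applies to the derived moduli stack of representations of any quiver with finitely many relations, over the integers or any regular base. It identifies the algebraic $K$-theory of this singular stack, completed at the augmentation ideal, with the right Kan extension of $K$-theory from affine schemes. The same holds for $KH$, $THH$ and $TC$, and, away from finitely many primes, for equivariant derived zero loci in representations of any split reductive group. The proof rests on a completion theorem for \emph{every} localizing invariant of a large class of smooth stacks. This class contains all quotients of smooth projective schemes by split reductive groups, with no condition on stabilizers or characteristic. Resolution of singularities is not used.
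\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper compares two meanings of the algebraic $K$-theory of a moduli stack in positive and mixed characteristic. Let $\sX=[X/G]$, and let $E$ be a localizing invariant such as $K$, $THH$ or $TC$. One can form
\[
E(\sX):=E(\Perf(\sX))\qquad\text{or}\qquad \Ran E(\sX):=\lim_{\Spec A\to\sX}E(A),
\]
where $\Perf$ means dualizable complexes and the limit runs over derived affine schemes. The first spectrum is accessible through representation theory and semiorthogonal decompositions. The second inherits the motivic filtrations that exist on schemes, so it is the one that motivic, syntomic and prismatic cohomology compute. If $I$ is the augmentation ideal of the representation ring of $G$, there is a map
\begin{equation}\label{eq:as}
E(\sX)^\wedge_I\longrightarrow \Ran E(\sX).
\end{equation}
We say that the \textbf{completion theorem holds} for $E$ and $\sX$ when it is an equivalence.

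Elmanto, Kubrak and Sosnilo \cite{EKS} proved the completion theorem for the $K$-theory of singular derived stacks under two hypotheses: the base is a field of characteristic zero, and the stabilizers are extensions of finite groups by tori. They set positive and mixed characteristic as the next goal of their programme. Their second hypothesis excludes most moduli stacks, since the direct sum of two copies of an object has $GL_2$ among its automorphisms. So one would like to remove both.

\begin{quest}\label{q:main}
Does the completion theorem hold in positive and mixed characteristic for singular stacks with reductive stabilizers?
\end{quest}

\begin{exam}\label{ex:commuting}
Let $\sX$ be the derived stack over $\Z$ of pairs of commuting $n\times n$ matrices, $n\ge2$, up to conjugation. It is singular, so $G$-theory and homotopy invariance do not apply. The origin has stabilizer $GL_n$, which has infinite cohomological dimension modulo every prime, so $\sO_\sX$ is not a compact object. Equivariant resolution of singularities is also unavailable over $\Z$. Thus the main tools of \cite{EKS} are all missing.
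\end{exam}

We answer Question~\ref{q:main} positively for this stack, and for the stack of solutions of any finite system of matrix equations.

\subsection{Formulation of main results}
Let $G$ be a split reductive group over $\Z$, and let $V,W$ be representations of $G$ on finite free $\Z$-modules. We are in the \textbf{quiver case} if $G=\prod_iGL_{n_i}$ and both $V$ and $W$ are direct sums of representations $\Hom(\Z^{n_i},\Z^{n_j})$, with $i=j$ allowed.

\begin{thm}\label{thm:main}
There is an integer $N\ge1$, depending only on $G,V,W$ and equal to $1$ in the quiver case, with the following property. Let $R$ be a regular noetherian $\Z[1/N]$-algebra, let $s\colon V_R\to W_R$ be a $G$-equivariant morphism of schemes, let $X$ be its derived zero locus, and put $\sX=[X/G]$. Then
\[
K(\sX)^\wedge_I\xrightarrow{\ \simeq\ }\lim_{\Spec A\to\sX}K(A).
\]
The same holds for $KH$, $THH$, $TC^-$, $TP$ and $TC$.
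\end{thm}

Here $K$-theory is nonconnective and has integral coefficients. Nothing is assumed about the singularities of $X$, and $N$ is independent of $s$. The quiver case contains commuting stacks, representation stacks of preprojective algebras, $GL_n$-character stacks of surfaces, and stacks of tame Langlands parameters for $GL_n$.

\begin{cor}\label{cor:intro}
If $R$ has finite Krull dimension, then $K(\sX)^\wedge_I$ has a complete multiplicative filtration with graded pieces the motivic cohomology $\Z(j)^{\mathrm{mot}}(\sX)[2j]$. It is the completion of $K(\sX)$ for the motivic filtration proposed in \cite{EKS}.
\end{cor}

\subsection{Completion theorems for arbitrary localizing invariants}
We deduce Theorem~\ref{thm:main} from a result about smooth stacks in which the invariant is unrestricted.

\begin{thm}\label{thm:smooth}
Let $R$ be a regular noetherian ring, $G$ a split reductive group over $R$, and $X$ a smooth $R$-scheme with a $G$-action. Assume one of the following, where $V_1,V_2$ denote representations on finite projective modules.
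\begin{enumerate}
\item $X$ has an equivariant closed immersion into $\PP(V_1)$.
\item $X$ has an equivariant closed immersion into $\PP(V_1)\times V_2$, the group $G$ is a product of general linear groups, and every geometric point of $X$ has smooth connected stabilizer in the upper unitriangular subgroup of $G$.
\end{enumerate}
Let $k$ be any commutative ring with a map $[X/G]\to\Spec k$. Then the completion theorem holds for $[X/G]$ and every $k$-linear localizing invariant.
\end{thm}

Part (1) allows nonreduced and wild stabilizers. The stabilizer condition in (2) is automatic in characteristic zero, and it holds for quiver representations in every characteristic. It cannot be dropped (Example~\ref{ex:wild}).

The proof passes to the bundle of Borel subgroups and cuts it into $\Theta$-strata whose centres have diagonalizable stabilizers. The main point is that the right Kan extended theory has a Gysin sequence for a $\Theta$-stratum (Proposition~\ref{prop:kan}), although $E$ satisfies neither d\'evissage nor homotopy invariance on schemes.

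\subsection{Passing to singular stacks}
The cyclotomic trace splits the problem for $K$ into one for $TC$ and one for a truncating invariant. For $TC$, we resolve $\sX$ by the smooth stacks $[V\oplus W^m/G]$. Good filtrations give the connectivity needed for both sides of \eqref{eq:as} to respect this resolution.

For a truncating invariant, we enlarge $\sX$ to the locus of points of $[V/G]$ whose orbit closure meets $X$, and show that neither side changes. The enlargement is cut out by invariant functions, so its singularities can be absorbed into the invariant $E$. This is why Theorem~\ref{thm:smooth} is needed for all $E$ and $k$.

\subsection{Relation with previous works}
The topological theorem is due to Atiyah and Segal \cite{AS}, and Thomason \cite{Tho} began the algebraic story. Krishna \cite{Kri} treated $K$-theory of smooth projective varieties. For $G$-theory over a field, and hence for $K$-theory of smooth quotients, the problem was solved by Carlsson--Joshua \cite{CJ} and Krishna--Nath \cite{KN}. Homotopy invariant theories are treated by Tabuada--Van den Bergh \cite{TvdB} and Carlsson--Joshua--Pelaez \cite{CJP}. Without homotopy invariance, the closest results are those of \cite{EKS}, the results on cyclic homology in \cite{KN}, and the computation for $BGL_n$ by Annala--Iwasa \cite{AI}. Levy--Sosnilo \cite{LS} extend the Dundas--Goodwillie--McCarthy theorem to many stacks; we use it only for rings.

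Several ideas below come from elsewhere. The use of $\Theta$-stratifications for this problem is proposed in the introduction of \cite{EKS}, as a joint project with Annala. The semiorthogonal decompositions in Proposition~\ref{prop:add} are Halpern-Leistner's \cite{HL}, and the charts in Proposition~\ref{prop:kan} adapt his local structure theorem. Such decompositions were applied to additive invariants in \cite{HLP}, and a weighted homotopy invariance appears in \cite{AHI}. Lemma~\ref{lem:torus} is modelled on the twisted Bass--Heller--Swan theorem; see \cite{KK}. Trace methods through endomorphism rings of vector bundles are due to Elmanto--Sosnilo \cite{ES}. Combining free resolutions with good filtrations follows Fargues--Scholze \cite[Chapter VIII]{FS}.

\subsection{Outline}
Section~\ref{sec:ex} gives examples. Section~\ref{sec:prelim} fixes conventions and supplies the base of our induction. Sections~\ref{sec:theta} and~\ref{sec:smooth} prove Theorem~\ref{thm:smooth}. Section~\ref{sec:zero} describes perfect complexes on derived zero loci. Sections~\ref{sec:trunc}, \ref{sec:thh} and~\ref{sec:k} prove Theorem~\ref{thm:main} for $KH$, for the Hochschild invariants and for $K$. Section~\ref{sec:apps} contains applications.

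\subsection{Vista}
Two questions remain open here. We do not determine the smallest $N$ outside the quiver case. We also use the Koszul derived structure on $X$ in an essential way, and claim nothing about $K$-theory of the classical truncation when the two differ.

\section{Examples and phenomenology}\label{sec:ex}

\begin{exam}[Matrix equations]
Let $V$ be the space of representations of a quiver with a fixed dimension vector. Finitely many relations define an equivariant map $s\colon V\to W$, so Theorem~\ref{thm:main} applies over $\Z$. A matrix $x$ is made invertible by adding a matrix $y$ and the relation $xy=1$, which is a regular sequence. The further relation $\prod_i[x_i,x_i']=1$ gives the derived character stack of a closed oriented surface. The relation $\phi\sigma=\sigma^q\phi$ gives the stack of tame Langlands parameters.
\end{exam}

\begin{exam}[Wild projective actions]
Let $SL_2$ act on $\PP^1_{\F_p}$ through Frobenius. Every stabilizer contains the Frobenius kernel, and Theorem~\ref{thm:smooth}(1) still applies. So it does to $[\PP(\Sym^d\Z^n)/GL_n]$, the stack of all hypersurfaces of degree $d$, at every prime.
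\end{exam}

\begin{exam}[The completion theorem can fail for $THH$]\label{ex:wild}
Let $\sX=B(\Z/p)$ over $\F_p$. It is the quotient of the smooth affine scheme $GL_p/(\Z/p)$ by $GL_p$. Since $K_0(\sX)=\Z$, completion does nothing. The category $\Perf(\sX)$ is countable, so $THH(\sX)$ has countable homotopy groups. By \'etale descent and B\"okstedt periodicity,
\[
\pi_0\Ran THH(\sX)=\prod_{j\ge0}H^{2j}(\Z/p,\F_p),
\]
which is uncountable. So \eqref{eq:as} is not an equivalence.
\end{exam}

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariants and completions}
Fix a commutative ring $k$. Categories are small, stable, idempotent complete and $k$-linear. A functor from categories to spectra is \textbf{additive} if it takes two-term semiorthogonal decompositions to sums. It is \textbf{localizing} if it takes Karoubi sequences to fibre sequences. We do \emph{not} require it to preserve filtered colimits, since $TC$ does not. A localizing invariant $E$ is \textbf{truncating} if $E(A)\simeq E(\pi_0A)$ for connective algebras $A$. It then inverts every map of connective algebras that is surjective with nilpotent kernel on $\pi_0$ \cite[Corollary 3.5]{LT}.

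An additive invariant $F$ takes cofibre sequences of exact functors to sums of maps. The spectrum $F(\sX)$ is a module over the connective $K$-theory of $\sX$, and $\Perf(\sX)$-linear functors induce module maps \cite{BGT}.

All our stacks lie over $k$ and have the form $[X/GL_n]$, with $X$ a quasi-compact derived algebraic space with affine diagonal. Let $\sE$ be the associated vector bundle. We let $I$ be generated by the classes $a_i=[\wedge^i\sE]-\binom ni$, and pull it back along representable maps. For a reductive $G\subset GL_n$ this gives the same completion as the augmentation ideal of $G$ \cite[\S5.3]{EKS}.

A module $M$ is \textbf{$I$-acyclic} if the iterated cofibre $M/(a_1,\dots,a_n)$ vanishes, or equivalently $M^\wedge_I=0$. An \textbf{$I$-equivalence} is a map with $I$-acyclic fibre. Acyclic modules are closed under limits and colimits. A module that is acyclic for a finitely generated ideal contained in $\sqrt I$ is $I$-acyclic. If $\sE$ has a filtration with line bundles $\sL_i$ as graded pieces, then $\prod_i(z-[\sL_i])\equiv(z-1)^n$ modulo $I$. Hence
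\begin{equation}\label{eq:rad}
(1-[\sL_i])^n\in I.
\end{equation}

\subsection{Right Kan extensions}
Let $E$ be localizing. We use the following facts from \cite[\S4, \S5.3, Appendix B]{EKS}.
\begin{itemize}
\item[(R1)] $\Ran E=E$ on quasi-compact quasi-separated derived algebraic spaces. Hence $\Ran E(\sX')=\lim_{\Spec A\to\sX}E(\sX'\times_\sX\Spec A)$ for representable $\sX'\to\sX$.
\item[(R2)] The right Kan extension of a Nisnevich sheaf has \v Cech descent for smooth representable maps that are surjective on field-valued points. That of an \'etale sheaf has it for all smooth covers.
\item[(R3)] $\Ran E(\sX)$ is $I$-complete, because $I$ acts nilpotently on each $\pi_*E(A)$ by Zariski descent.
\item[(R4)] If $E$ is truncating, $\Ran E$ depends only on the reduced classical stack, and takes abstract blow-up squares to pullbacks.
\end{itemize}
Define the \textbf{defect} $D_E(\sX)=\fib(E(\sX)\to\Ran E(\sX))$. By (R3), the completion theorem says that $D_E(\sX)$ is $I$-acyclic.

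\begin{lem}\label{lem:flag}
Let $G$ be split reductive with Borel subgroup $B$. Then $D_E([X/G])$ is a retract of $D_E([X/B])$ as a module. The same holds with $D_E$ replaced by any additive invariant.
\end{lem}
\begin{proof}
The projection $\pi$ is a $G/B$-bundle, so $\pi_*$ preserves perfect complexes and $\pi_*\pi^*\simeq\mathrm{id}$ by Kempf vanishing. Both functors commute with base change, so (R1) applies.
\end{proof}

\subsection{Infinite decompositions}

\begin{lem}\label{lem:swindle}
Let $F$ be additive.
\begin{enumerate}
\item Let $\sC$ be generated by thick subcategories $\sC^w$, $w\in\Z$, with $\Hom(\sC^w,\sC^{w'})=0$ for $w>w'$. Then $F(\bigoplus_w\sC^w)\simeq F(\sC)$.
\item Let $t$ be the standard character of $\Gm$. Then $F(\sC\otimes\Perf(B\Gm))/(1-t)\simeq F(\sC)$, naturally in $\sC$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each object has a finite functorial filtration $\beta^{\ge w}$ with graded pieces in the $\sC^w$. We must show that the associated graded functor $\mathrm{gr}$ induces the identity of $F(\sC)$. We may treat the halves $w\ge0$ and $w<0$ separately. On the first, the sums $\Psi=\bigoplus_{w\ge0}\beta^{\ge w}$ and $\Psi'=\bigoplus_{w\ge1}\beta^{\ge w}$ are finite on each object. We have $\Psi=\mathrm{id}\oplus\Psi'$ and a cofibre sequence $\Psi'\to\Psi\to\mathrm{gr}$, so $F(\mathrm{gr})\simeq\mathrm{id}$. The other half is dual.

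(2) Let $\epsilon$ forget the grading and let $\iota$ be the inclusion of weight zero. Let $h$ be the formal difference of the functors sending $ct^w$ to $\bigoplus_{0\le j<w}ct^j$ and to $\bigoplus_{w\le j<0}ct^j$. In the Grothendieck groups of functors,
\[
h(t-1)=1,\qquad (t-1)h=1-\iota\epsilon,\qquad \epsilon(t-1)=0,\qquad\epsilon\iota=1.
\]
So $t-1$ and $\epsilon$ induce a split cofibre sequence.
\end{proof}

\begin{defn}
For additive $F$, put $F^\fg(\sC)=\colim F(\sC')$, over the filtered poset of thick subcategories $\sC'\subset\sC$ generated by one object.
\end{defn}

The functor $F^\fg$ is additive: in a semiorthogonal decomposition, the subcategories generated by one object from each factor are cofinal. If $F$ preserves filtered colimits, as $K$, $KH$ and $THH$ do, then $F^\fg=F$.

\subsection{The base of the induction}
A group is \textbf{nice} if it is an extension of a finite \'etale group of invertible order by a group of multiplicative type. We need two facts about our stacks when all stabilizers are nice; see \cite[Theorem 1.9]{AHHLR} and \cite[Appendix A, Corollary 4.1.2]{BKRS}. First, such a stack has a Nisnevich cover by quotients of affine schemes by nice groups. Second, its quasi-coherent category is $\mathrm{Ind}\Perf$, so localizing invariants have descent for Nisnevich covers.

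\begin{lem}\label{lem:torus}
Let $\sX$ have nice stabilizers, let $\sL$ be a line bundle on it, and let $\sX_\bullet$ be the \v Cech nerve of the associated $\Gm$-torsor. Then $1-[\sL]$ acts invertibly on $\fib(E(\sX)\to\Tot E(\sX_\bullet))$.
\end{lem}
\begin{proof}
For a $\Perf(B\Gm)$-linear category $\sD$ put
\[
F(\sD)=\fib\bigl(E(\Perf(\sX)\otimes\sD)\to\Tot E(\Perf(\sX_\bullet)\otimes\sD)\bigr)/(1-t),
\]
with tensor products over $\Perf(B\Gm)$. That category is rigid, so $F$ is localizing. We want $F(B\Gm)=0$. We know $F(\mathrm{pt})=0$, because the \v Cech nerve splits after pullback to the torsor.

Let $\mathcal P=[\PP^1/\Gm]$, whose open orbit is $\mathrm{pt}$. By localization, $F(\mathcal P)$ is the sum of the values of $F$ on complexes supported at $0$ and at $\infty$. Consider the restrictions $r_0,r_\infty\colon\pi_*F(\mathcal P)\to\pi_*F(B\Gm)$ to the fixed points. The map $r_0$ is split surjective and kills the summand at $\infty$, while $r_\infty$ kills the summand at $0$. The kernels of these two functors satisfy
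\[
[\sO_0]-[\sO_\infty]=(1-t^{\pm1})[\sO(-\infty)],
\]
so $r_0-r_\infty$ is divisible by $1-t$. Hence $1-t$ is surjective on $\pi_*F(B\Gm)$. Its square is zero there, by the definition of $F$. So $F(B\Gm)=0$.
\end{proof}

\begin{prop}\label{prop:nice}
If $\sX$ has nice stabilizers, then $D_E(\sX)$ is $I$-acyclic.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:flag} we may assume that $\sE$ has a full flag. The flag splits on a Nisnevich cover as above, hence on every term of its \v Cech nerve. By descent we may therefore assume $\sE=\bigoplus_i\sL_i$.

We induct on the number of nontrivial $\sL_i$. If there are none, $\sX$ is an algebraic space and (R1) applies. Otherwise let $\sX_\bullet$ be the \v Cech nerve for a nontrivial $\sL_i$. By Lemma~\ref{lem:torus}, (R2) and \eqref{eq:rad}, the map $D_E(\sX)\to\Tot D_E(\sX_\bullet)$ is an $I$-equivalence. Its target is $I$-acyclic by induction.
\end{proof}

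\section{Cohomology theories along \texorpdfstring{$\Theta$}{Theta}-strata}\label{sec:theta}

From now on $R$ is regular noetherian. In this section schemes are separated and of finite type over $R$.

\subsection{Contractions and strata}
Let $H$ be a product of general linear groups, or a Borel subgroup of a split reductive group. Let $\lambda\colon\Gm\to H$ be a primitive cocharacter. Let $P=U\rtimes L$ be the subgroup where $\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}$ exists, with $L$ the centralizer of $\lambda$. Torsors under $P$ or $L$ over a field are trivial.

\begin{defn}
A \textbf{contraction} is a stack $\sS=[Y^+/P]$ such that the action of $\lambda$ on the scheme $Y^+$ extends to the monoid $\A^1$, and the limit map $p\colon Y^+\to Z$ to the fixed scheme is affine. Its \textbf{centre} is $\sZ=[Z/L]$. We have maps $\sigma\colon\sZ\to\sS$ and $p\colon\sS\to\sZ$ with $p\sigma=\mathrm{id}$.

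Let $\sY=[Y/H]$ with $Y$ smooth. A \textbf{$\Theta$-stratum} in $\sY$ is a contraction given by a smooth $P$-stable subscheme $Y^+\subset Y$, such that $i\colon\sS\to\sY$ is a closed immersion whose normal bundle $\sN$ has negative weights on $\sZ$.
\end{defn}

Weights refer to the decomposition $\Perf(\sZ)=\bigoplus_w\Perf(\sZ)^w$ under $\lambda$. The weights of a complex on $\sS$ are those of its restriction to $\sZ$. Functions on $Y^+$ and on $U$ have weights $\le0$.

\subsection{Additive invariants}
We include the following argument from \cite{HL}, since we need it for invariants that do not preserve filtered colimits.

\begin{prop}\label{prop:add}
Let $F$ be additive.
\begin{enumerate}
\item For a contraction, $\Perf(\sS)$ is generated by $p^*\Perf(\sZ)$, and $\sigma^*\colon F(\sS)\to F(\sZ)$ is an equivalence.
\item For a $\Theta$-stratum, $F(\sS)\xrightarrow{i_*}F(\sY)\to F(\sY\smallsetminus\sS)$ is a fibre sequence.
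\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\sF\in\Perf(\sS)$ has weights $\le0$, then
\begin{equation}\label{eq:wt}
R\Gamma(\sS,\sF)\simeq R\Gamma(\sZ,\sigma^*\sF).
\end{equation}
Indeed, compute the left side on the \v Cech nerve $[Y^+\times U^\bullet/L]$ and push forward to $\sZ$. Only weight zero contributes. By the graded Nakayama lemma, the weight zero part is constant with value $(\sigma^*\sF)_0$. The case $\sF=\sO$ also shows that $p$ is a map over $k$.

By \eqref{eq:wt}, $p^*$ is fully faithful on each $\Perf(\sZ)^w$, and the images are semiorthogonal as in Lemma~\ref{lem:swindle}(1). If $w$ is the top weight of $\sF$, then \eqref{eq:wt} gives a map $p^*(\sigma^*\sF)_w\to\sF$ whose cone has one weight fewer. The functor $\sigma^*$ is conservative, since every nonempty closed substack meets $\sZ$. So the images generate, and Lemma~\ref{lem:swindle}(1) shows that $F(p^*)$ is an equivalence. Hence so is $F(\sigma^*)$.

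(2) The stacks are regular, so perfect and bounded coherent complexes agree. Let $\sA\subset\Perf(\sY)$ consist of the complexes supported on $\sS$. It is generated by $i_*\Perf(\sS)$, and $\Perf(\sY)/\sA=\Perf(\sY\smallsetminus\sS)$.

The complex $i^*i_*\sF$ has a finite filtration with graded pieces $\sF\otimes\wedge^j\sN^*[j]$, and $i^!i_*\sF$ has one with pieces $\sF\otimes\wedge^j\sN[-j]$. Since $\sN$ has negative weights, \eqref{eq:wt} shows that $i_*p^*$ is fully faithful on $\Perf(\sZ)^w$, with semiorthogonal images $\sA^w$. By (1) and Lemma~\ref{lem:swindle}(1), $i_*\colon F(\sS)\to F(\sA)$ is an equivalence.

Let $\sF\in\Perf(\sY)$, and suppose that the top weight $w$ of $i^!\sF$ is nonnegative. The cone of $i_*p^*(\sigma^*i^!\sF)_w\to\sF$ has a smaller top weight. After finitely many steps we reach an object right orthogonal to $\sA^{\ge0}$. So $\sA^{\ge0}$ is right admissible. Dually, using the bottom weight of $i^*\sF$, the subcategory $\sA^{<0}$ is left admissible. We get a semiorthogonal decomposition $\Perf(\sY)=\langle\sA^{<0},\sG,\sA^{\ge0}\rangle$ with $\sG\simeq\Perf(\sY\smallsetminus\sS)$, and the claim follows.
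\end{proof}

\subsection{Right Kan extensions}
A $\Theta$-stratum does not remain one after pullback to an affine scheme. We get around this by computing $\Ran E$ on charts with a $\Gm$-action.

\begin{prop}\label{prop:kan}
Let $E$ be localizing.
\begin{enumerate}
\item For a contraction, $\sigma^*\colon\Ran E(\sS)\to\Ran E(\sZ)$ is an equivalence.
\item Let $\sS$ be a $\Theta$-stratum in $[Y/H]$, where $Y$ has an equivariant immersion into the projective space of a representation. Then
\[
\Ran E(\sS)\xrightarrow{i_*}\Ran E(\sY)\to\Ran E(\sY\smallsetminus\sS)
\]
is a fibre sequence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By (R2) we may use the covers $[Y^+/\Gm]\to\sS$ and $[Z/\Gm]\to\sZ$. In degree $q$, the map between their \v Cech nerves is
\[
[Z\times(L/\lambda)^q/\Gm]\longrightarrow[Y^+\times(P/\lambda)^q/\Gm].
\]
The group $\Gm$ acts on $P/\lambda=U\times L/\lambda$ by conjugation. So this map is the inclusion of the centre of a contraction, with $H=\Gm$. It induces an equivalence on $E$ by Proposition~\ref{prop:add}(1). On both stacks, $\Ran E$ is the $(1-t)$-completion of $E$ by Proposition~\ref{prop:nice}. So it induces an equivalence on $\Ran E$.

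(2) For $\sV\to\sY$, let $\sS_\sV$ be the derived pullback of $\sS$, and let $Q(\sV)$ be the total fibre of
\[
E(\sS_\sV)\to E(\sV)\to E(\sV\smallsetminus\sS_\sV).
\]
The first map exists and is natural because $i$ is a regular immersion. By (R1), we must show $\Ran Q(\sY)=0$.

\emph{Step 1: a chart.} The closed subscheme $\widetilde S=H\times^PY^+$ of $Y$ maps to $H/P$, with fibre $Y^+$ over the base point. The big cell of $H/P$ is an affine space with $\lambda$-homogeneous coordinates $g_1,\dots,g_c$ centred at that point.

For $z\in Z$, choose a $\lambda$-stable affine open neighbourhood $Y_z\subset Y$ such that $\widetilde S\cap Y_z$ maps into the big cell. Lift the $g_j$ to homogeneous functions on $Y_z$, and let $\Omega_z$ be their zero scheme. Then $\Omega_z\cap\widetilde S=Y^+\cap Y_z$, which contains $p^{-1}(Z\cap Y_z)$. At its points the $g_j$ have independent differentials along the $H$-orbit, so $\Omega_z\to\sY$ is smooth there.

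Remove from $\Omega_z$ two closed $\lambda$-stable subsets: the locus where $\Omega_z\to\sY$ is not smooth, and $Y^+\smallsetminus p^{-1}(Z\cap Y_z)$. Now $\Omega_z\to\sY$ is smooth and
\begin{equation}\label{eq:chart}
\Omega_z\cap\widetilde S=p^{-1}(Z\cap Y_z).
\end{equation}
Let $\sU$ be a finite disjoint union of stacks $[\Omega_z/\Gm]$ such that the $Y_z$ cover $Z$. Every field-valued point of $\sS$ lifts to $Y^+$, and hence to $\sU$. Apply (R2) to $\sU\sqcup(\sY\smallsetminus\sS)\to\sY$. Since $Q$ vanishes away from $\sS$, we obtain
\[
\Ran Q(\sY)\simeq\Tot\Ran Q(\sU_\bullet),
\]
where $\sU_\bullet$ is the \v Cech nerve of $\sU\to\sY$.

\emph{Step 2: the nerve.} The stack $\sU_q$ is a disjoint union of quotients by $\Gm$ of the smooth schemes
\[
\{(y,h_1,\dots,h_q)\in\Omega_{z_0}\times(H/\lambda)^q\ :\ h_j^{-1}y\in\Omega_{z_j}\text{ for all }j\}.
\]
Over $\sS$, equation \eqref{eq:chart} forces $y\in Y^+$ and $h_j\in P/\lambda$. The remaining conditions are open, and depend only on the limits of $y$ and the $h_j$. So the preimage of $\sS$ is the part of $Y^+\times(P/\lambda)^q$ lying over an open subscheme of $Z\times(L/\lambda)^q$. This is a contraction, and its normal bundle is pulled back from $\sN$. Hence it is a $\Theta$-stratum in $\sU_q$.

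Proposition~\ref{prop:add}(2) now gives $Q(\sU_q)=0$. By Proposition~\ref{prop:nice}, $\Ran Q(\sU_q)$ is its $(1-t)$-completion, so it vanishes too.
\end{proof}

The functors $\sigma^*$ and $i_*$ are $\Perf(\sY)$-linear, so the two propositions combine as follows.

\begin{cor}\label{cor:theta}
In the situation of Proposition~\ref{prop:kan}(2), there is a fibre sequence of modules $D_E(\sZ)\to D_E(\sY)\to D_E(\sY\smallsetminus\sS)$.
\end{cor}

\section{Atiyah--Segal completion for smooth stacks}\label{sec:smooth}

\subsection{Reminders on attractors and instability}
Let $\Gm$ act linearly on a smooth quasi-projective $R$-scheme. The fixed scheme and the attractor are smooth, the limit map is affine, and the tangent space of the attractor at a fixed point is the part of weight $\ge0$ \cite[Theorem A]{Richarz}.

Fix a Weyl-invariant integral inner product on the cocharacters of $G$. For a nonzero vector $v$ in a representation $\widetilde V$ over an algebraically closed field, let $m(v,\lambda)$ be the least $\lambda$-weight occurring in $v$. The point $[v]$ is \textbf{unstable} if some $m(v,\lambda)$ is positive. In that case a primitive $\lambda$ is \textbf{optimal} if it maximizes $m(v,\lambda)/|\lambda|$. The following hold in every characteristic \cite{Kem}, \cite[\S1]{RR}, \cite[\S12]{Kir}.
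\begin{itemize}
\item[(K1)] The optimal cocharacters of $[v]$ define a single parabolic $P$ and form one $P$-conjugacy class. The reduced stabilizer of $[v]$ lies in $P$.
\item[(K2)] If $\lambda$ is optimal for $[v]$, it is optimal for $\lim_{t\to0}\lambda(t)[v]$.
\item[(K3)] For $m>0$, the points of $\PP(\widetilde V_m)$ with optimal cocharacter $\lambda$ form the semistable locus for an ample linearization of $L$. So this locus is covered by $L$-stable affine opens.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:smooth}}
By Lemma~\ref{lem:flag} we may replace $[X/G]$ by $[X/B]$. By Corollary~\ref{cor:theta} and Proposition~\ref{prop:nice}, it then suffices to prove the following.
\begin{itemize}
\item[$(*)$] One can remove finitely many $\Theta$-strata in succession from $[X/B]$, so that their centres and the remaining open substack have diagonalizable stabilizers.
\end{itemize}

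\begin{proof}[Proof of $(*)$ in case (1)]
We may assume that $G$ is not a torus. Take $H=B$ and $\lambda$ regular dominant, so that $P=B$ and $L=T$ is the maximal torus. The closed subschemes $X_{\ge m}=X\cap\PP(V_{1,\ge m})$ are $B$-stable. The difference $X_{\ge m}\smallsetminus X_{\ge m+1}$ is the attractor of $Z_m=X\cap\PP(V_{1,m})$. So it defines a $\Theta$-stratum in $[(X\smallsetminus X_{\ge m+1})/B]$, with centre $[Z_m/T]$. These strata exhaust $X$.
\end{proof}

\begin{proof}[Proof of $(*)$ in case (2)]
Write $[X/B]=[Y/G]$ with $Y=X\times G/B$. After changing $V_1$, the scheme $Y$ is closed in $\PP(V_1)\times V_2$. For a geometric point $y=(x,B')$, let $U'$ be the unipotent radical of $B'$ and put $U_y=G_y\cap U'$. This is a normal subgroup of $G_y\subset B'$. It is smooth and connected by hypothesis.

\textbf{Step 1: a projective embedding.} Embed $Y$ in $\PP(\widetilde V)$, where $\widetilde V=V_1\otimes(V_2\oplus R)^{\otimes e}$. This is an affine immersion, and for $y=([v_1],v_2)$ we have
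\[
m(y,\lambda)=m(v_1,\lambda)+e\min(0,m(v_2,\lambda)).
\]
We claim that for large $e$, the limit of an unstable $y\in Y$ under an optimal cocharacter lies in $Y$.

On the real cocharacters of a maximal torus, the first term is Lipschitz. The second vanishes on the polyhedral cone where the limit lies in $Y$, and is at most $-ec$ times the distance to that cone, for some $c>0$. The constants depend only on the sets of weights occurring in $v_1$ and $v_2$, so they can be chosen uniformly. For large $e$, nearest-point projection of an outside point to the cone therefore increases $m$ without increasing the norm. This proves the claim.

\textbf{Step 2: the strata.} The \emph{type} of an unstable point $y$ is the pair consisting of the conjugacy class of an optimal $\lambda$ and the integer $m=m(y,\lambda)$. A type is determined by a set of weights of $\widetilde V$, so only finitely many occur over all geometric points of $R$. Order them by decreasing $m/|\lambda|$.

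For a type $(\lambda,m)$, the map $G\times^P(Y\cap\PP(\widetilde V_{\ge m}))\to Y$ is proper. Its image contains all points of this type, and otherwise only points of earlier types. By induction, the complement $Y'$ of the earlier types is open.

Put $Y^+=Y'\cap\PP(\widetilde V_{\ge m})$ and $Z=Y'\cap\PP(\widetilde V_m)$. The geometric points of $Y^+$ are the points of type $(\lambda,m)$ for which $\lambda$ itself is optimal. By Step 1 and (K2), $Y^+$ is the attractor of $Z$, so both are smooth. The map $i\colon G\times^PY^+\to Y'$ is proper, and it is injective on geometric points by (K1).

\textbf{Step 3: the map $i$ is a closed immersion.} It remains to see that $i$ is unramified. The ramification locus is closed and $G$-stable, so it suffices to check at geometric points $z\in Z$. There the kernel of the differential is the negative weight part of $\Lie G_z$.

As $\lambda$ lies in $G_z\subset B'$, it acts trivially on $\Lie(B'/U')$. So this kernel is the negative weight part of $\Lie U_z$. Since $U_z$ is smooth, that is the Lie algebra of the smooth subgroup of $U_z$ contracted to the identity by $\lambda^{-1}$. This subgroup meets $P$ trivially, and it lies in $P$ by (K1). Hence it is trivial and the kernel vanishes.

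The normal space at $z$ is a quotient of the negative weight part of $T_zY$. So $[Y^+/P]$ is a $\Theta$-stratum in $[Y'/G]$.

\textbf{Step 4: stabilizers of the centres.} Work on a geometric fibre. For $z\in Z$, the group $L_z\cap U'$ is the centralizer of $\lambda$ in $U_z$. It is smooth, connected, unipotent and normal in $L_z$.

By (K3), $z$ lies in an $L$-stable affine open of $Z$. Choose $z_0$ in its orbit closure whose orbit is closed in that open. This orbit is affine, so the reduced identity component of $L_{z_0}$ is reductive \cite{Rich}. The unipotent group above is therefore trivial at $z_0$. By upper semicontinuity it has dimension zero at $z$, so it is trivial there too. Thus $L_z$ embeds in the torus $B'/U'$.

The same argument, with $\lambda$ trivial, applies to the semistable locus that remains at the end.
\end{proof}

\subsection{Comparison with finitely generated subcategories}
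The next refinement is what lets us treat integral $K$-theory, although $TC$ does not preserve filtered colimits.

\begin{prop}\label{prop:fg}
In Theorem~\ref{thm:smooth}(2), suppose that $X$ is closed in $V_2$. Then $E^\fg([X/G])\to E([X/G])$ is an $I$-equivalence.
\end{prop}
\begin{proof}
The cofibre $\delta$ of $E^\fg\to E$ is additive, and vanishes on categories generated by one object. By Lemma~\ref{lem:flag} and Proposition~\ref{prop:add}, it suffices to show that $\delta(\sZ)$ is $I$-acyclic, where $\sZ$ is a connected component of a centre or of the semistable locus above. We are free to choose the regular dominant weight $\chi$ that embeds $G/B$ in $\PP(V_1)$.

Let $\Sigma$ consist of the trivial torus and of the maximal tori in the common kernels of sets of weights of $V_2$. This is a finite set of subtori of $T$, whose cocharacter spaces are closed under intersection. Choose $\chi$ so that, for all $T''\subsetneq T'$ in $\Sigma$, the orthogonal projection of $\chi$ to $X_*(T')_{\mathbb R}$ does not lie in $X_*(T'')_{\mathbb R}$. This excludes finitely many proper subspaces.

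Let $z=(x,B')$ be a geometric point of $Z$, and let $T'$ be the maximal torus of $L_z$. It is the maximal torus in the stabilizer of $x$ in some maximal torus of $B'$. So its image in $B'/U'=T$ belongs to $\Sigma$. On its cocharacters, $m(z,\nu)=\langle\chi,\nu\rangle$. Optimality makes $\lambda$ proportional to the projection of $\chi$. By the choice of $\chi$, the torus $T'$ is then the smallest member of $\Sigma$ containing the image of $\lambda$ in $T$. That image is locally constant on $Z$, so $T'$ is constant on $\sZ$. On the semistable locus the projection of $\chi$ is zero, which forces $T'=1$.

By Step 4, $\sZ=[Q/T]$ for a smooth algebraic space $Q$. The fixed locus of $T'$ in $Q$ is closed and contains every point, so $T'$ acts trivially. Choose a splitting $T=T'\times T''$. Then $\sZ=BT'\times[Q/T'']$. The second factor has quasi-finite affine diagonal and nice stabilizers, so its perfect complexes are generated by one object \cite[Theorem A]{HR}.

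If $t_1,\dots,t_r$ is a basis of characters of $T'$, Lemma~\ref{lem:swindle}(2) gives $\delta(\sZ)/(1-t_1,\dots,1-t_r)=0$. Each $1-t_j$ lies in $\sqrt I$ by \eqref{eq:rad}.
\end{proof}

\section{Perfect complexes on derived zero loci}\label{sec:zero}

We now use the notation of Theorem~\ref{thm:main}, with all schemes taken over $R$. Put $X^m=V\times W^m$ and $\sX^m=[X^m/G]$. The bar construction for $\sO(X)=\sO(V)\otimes^L_{\sO(W)}R$ makes $\sX^\bullet$ a cosimplicial smooth stack under $\sX$, with $\sO(X)=|\sO(X^\bullet)|$.

Let $H=G$ in the quiver case. Otherwise choose a closed embedding $G\subset H=GL_n$. Write $\sY=\sX^0=[Y/H]$, where $Y=H\times^GV$ is smooth and affine.

Let $\sY_0\subset\sY$ be the set of points whose geometric orbit closure meets $X$. The map $\sY\to\Spec\sO(V)^G$ is closed, and it identifies two geometric points exactly when their orbit closures meet \cite{Alp}. So $\sY_0$ is the vanishing set of finitely many invariants $f_1,\dots,f_d$.

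\subsection{The choice of $N$}
Call a $G$-module over $\Z[1/N]$ \textbf{good} if it is a direct sum of finite free modules with filtrations by the induced modules $\nabla(\mu)$. We use the following facts from \cite[II.4, II.B, II.E]{Jan}.
\begin{itemize}
\item Goodness of a finite free module can be tested modulo each prime. It passes to tensor products, to summands, and to free cokernels of injections of good modules.
\item If $M$ is good and $C$ has trivial action, then $H^{>0}(G,C\otimes M)=0$.
\item Each $\nabla(\mu)$ has a finite resolution by \textbf{tilting} modules, that is, by finite modules $T$ such that $T$ and $T^*$ are good.
\end{itemize}
For a cocharacter $\lambda$ of $H$, let $Y^+_\lambda\subset Y$ be its attractor, a closed $P$-stable subscheme.

\begin{lem}\label{lem:N}
There is $N$, equal to $1$ in the quiver case, such that the following hold for all $R$ and $s$ as in Theorem~\ref{thm:main}.
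\begin{itemize}
\item[(a)] $\Sym V^*$, $\Sym W^*$ and $\Sym\g^*$ are good.
\item[(b)] Each $H\times^GX^m$ satisfies the stabilizer condition of Theorem~\ref{thm:smooth}(2).
\item[(c)] Every nonempty reduced closed substack $\sV\subset\sY_0$ has a nonempty open substack that lifts to some $[Y_\lambda^+/P]$, in such a way that the limits of its points lie in $\sX$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{The quiver case.} Part (a) follows from the Cauchy filtration. For (b), the stabilizer of a quiver representation $x$ in the unitriangular group $1+\mathfrak n$ is the affine space $1+(\End(x)\cap\mathfrak n)$.

For (c), consider words in the arrows and the components of $s$, viewed as endomorphisms of the tautological bundle $\sE$ of rank $n=\sum n_i$. A word containing a component of $s$ vanishes on $X$. Its characteristic polynomial is invariant, so it is nilpotent at each point of $\sY_0$. By Levitzki's theorem, a semigroup of nilpotent $n\times n$ matrices is simultaneously triangularizable, so any product of $n$ such words vanishes on $\sV$.

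Let $\sE_j\subset\sE|_\sV$ be the sum of the images of the words containing at least $j$ components of $s$. Then $\sE_0=\sE|_\sV$ and $\sE_n=0$. On a nonempty open substack the quotients $\sE_j/\sE_{j+1}$ are locally free of constant rank at each vertex. Give the $j$-th one weight $j$. The arrows preserve the filtration, which defines the lift. The components of $s$ raise it, so $s$ vanishes at the limit.

\emph{The general case.} For large primes, the finitely many modules $\wedge^aV^*$ are good, since their weights lie in the lowest alcove. The Koszul complex resolves $\Sym^jV^*$ by the modules $\Sym^{j-a}V^*\otimes\wedge^aV^*$ with $a\ge1$. So $\Sym^jV^*$ is good by induction. The same applies to $W$ and $\g$, which gives (a).

The stabilizer of a tuple of vectors in $W$ depends only on its span. So in (b) it suffices to take $m=\rk W$. We then have a single group scheme of finite type over a scheme of finite type over $\Z$. Its fibres in characteristic zero are unipotent, hence smooth and connected. By constructibility, the same holds away from finitely many primes.

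For (c), take an integral closed $H$-stable subscheme of $Y_\Q$. By \cite[Theorems 3.4, 4.2]{Kem}, its generic point has a unique optimal class of cocharacters moving it into the closed orbit in its orbit closure, and this class is defined over the function field. (If the orbit is closed, take the trivial cocharacter.) By uniqueness the resulting rational map to $H/P$ is equivariant. It therefore gives a lift to $[Y^+_\lambda/P]$ on an $H$-stable open subset. Having a closed orbit is a constructible condition, so after shrinking, all the limits have closed orbits.

Noetherian induction now gives a finite stratification of $Y_\Q$ with such a lift on each stratum. These data, which do not involve $s$, spread out over some $\Z[1/N]$. A nonempty open substack of $\sV$ maps to a single stratum. Its limits are closed orbits in $\sY_0$, so they lie in $\sX$.
\end{proof}

Fix such an $N$. By (b), Theorem~\ref{thm:smooth} and Proposition~\ref{prop:fg} apply to every $\sX^m$.

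\subsection{Cohomology of the bar resolution}

\begin{lem}\label{lem:bar}
Let $C$ be an $R$-module and $M$ a good module.
\begin{enumerate}
\item Let $W_1,\dots,W_j$ be finite sums of copies of $V$ and $W$, and let $a_l\ge0$. Then $R\Gamma(G,C\otimes M\otimes\bigotimes_l\wedge^{a_l}W_l^*[a_l])$ is connective.
\item For $a\ge0$ we have $|R\Gamma(G,C\otimes M\otimes\Omega^a_{X^\bullet/R})|\simeq R\Gamma(G,C\otimes M\otimes\wedge^a\LL_{X/R})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $W^*_\bullet=(W^*)^{\oplus\bullet}$ be the simplicial module corresponding to $W^*[1]$. By d\'ecalage, $\Sym^aW^*_\bullet$ computes $\wedge^aW^*[a]$. Its normalized complex lies in homological degrees $[0,a]$, and its terms are good by (a). The same holds for each $W_l$, hence for the tensor product.

(2) Since $G$ may have infinite cohomological dimension, $R\Gamma(G,-)$ need not preserve realizations. Filter $\Omega^a_{X^\bullet/R}$ by the submodules $F_w$ of degree at most $w$ in the coordinates of $W^\bullet$ and their differentials. All simplicial operators preserve $F_w$, and substituting $s$ for a coordinate lowers the degree. Hence
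\[
F_w/F_{w-1}=\bigoplus_c\Omega^{a-c}_{V/R}\otimes\wedge^cW^*_\bullet\otimes\Sym^{w-c}W^*_\bullet .
\]
Its normalized complex lies in degrees $[0,w]$, and is acyclic for $w>a+\rk W$. So the normalized complex of $F_w$ is a bounded complex of flat $R$-modules, and it computes $\wedge^a\LL_{X/R}$ for all large $w$.

The functor $R\Gamma(G,-)$ commutes with filtered colimits of modules and with finite colimits. So the left side of (2) is $\colim_wR\Gamma(G,C\otimes M\otimes|F_w|)$. This system is eventually constant, with value the right side.
\end{proof}

\subsection{Generation by tilting bundles}
For a tilting module $T$ and a stack $\sV$ over $BG$, let $\Lambda_T(\sV)$ be the derived endomorphism ring of $T\otimes\sO_\sV$. By Lemma~\ref{lem:bar} with $a=0$, the rings $\Lambda_T(\sX^m)$ are discrete and
\begin{equation}\label{eq:rings}
\Lambda_T(\sX)\simeq|\Lambda_T(\sX^\bullet)|.
\end{equation}
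In particular $\Lambda_T(\sX)$ is connective, and $\Lambda_T(\sY)\to\pi_0\Lambda_T(\sX)$ is surjective.

\begin{prop}\label{prop:gen}
The bundles $T\otimes\sO$ generate $\Perf(\sX^m)$ and $\Perf(\sX)$ as thick subcategories. Hence $E^\fg(\sX)=\colim_TE(\Lambda_T(\sX))$, and likewise for $\sX^m$.
\end{prop}
\begin{proof}
We begin with $BG$. Let $M$ be a finitely generated $G$-module with a maximal weight $\mu$. The kernel and cokernel of $M\to M_\mu\otimes\nabla(\mu)$ do not have the weight $\mu$, and acquire only smaller new weights. The $R$-module $M_\mu$ is perfect. By induction, the $\nabla(\mu)$ generate $\Perf(BG)$, and hence so do the tilting modules.

The stack $\sX^m$ is open in $[(X^m\oplus\A^1)/(G\times\Gm)]$, where $\Gm$ acts by scaling. Coherent complexes extend to the larger stack. The top weight argument of Proposition~\ref{prop:add}(1), applied to this central $\Gm$, shows that they are generated there by pullbacks from $B(G\times\Gm)$. This proves the claim for $\sX^m$.

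Let $\iota\colon\sX\to\sY$ be the inclusion, and let $\sC\subset\Perf(\sX)$ be generated by the $T\otimes\sO$. For perfect $\sF$ the complex $\iota_*\sF$ is perfect, so $\iota^*\iota_*\sF\in\sC$. Let $\Phi\sF$ be the cone of $\iota^*\iota_*\sF\to\sF$. Then the fibre of $\sF\to\Phi^j\sF$ lies in $\sC$ for every $j$.

Filter $\sO_\sX\otimes_{\sO_\sY}\sO_\sX$ by powers of the diagonal ideal in the Koszul model. This gives $\Phi\sF$ a finite filtration with pieces $\sF\otimes\wedge^aW^*[a+1]$, $a\ge1$. So the mapping spectrum from $\sF$ to $\Phi^j\sF$ is a finite extension of spectra
\[
R\Gamma\Bigl(\sY,\ \iota_*(\sF^*\otimes\sF)\otimes\bigotimes_{l=1}^j\wedge^{a_l}W^*[a_l]\Bigr)[j].
\]
The complex $\iota_*(\sF^*\otimes\sF)$ is a retract of a finite extension of shifted bundles $T\otimes\sO_\sY$. By Lemma~\ref{lem:bar}(1), these spectra are therefore $(j-c)$-connective, with $c$ independent of $j$. For $j>c$ the map $\sF\to\Phi^j\sF$ is null, so $\sF$ is a retract of an object of $\sC$.
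\end{proof}

\section{Atiyah--Segal completion for \texorpdfstring{$KH$}{KH} and other truncating invariants}\label{sec:trunc}

Let $E$ be a truncating $R$-linear invariant. Let $\sY'\subset\sY$ and $\sX'\subset\sX$ be the derived zero loci of $f_1,\dots,f_d$. Then $\sY'$ has underlying set $\sY_0$, and $\sX'$ has the same points as $\sX$. We compare $\sX$ with $\sY'$ on each side of \eqref{eq:as}.

\subsection{The right Kan extension}

\begin{prop}\label{prop:contract}
The maps $\Ran E(\sY')\to\Ran E(\sX')\leftarrow\Ran E(\sX)$ are equivalences.
\end{prop}
\begin{proof}
For $\sV$ over $\sY$ put $Q(\sV)=\fib(\Ran E(\sV)\to\Ran E(\sV\times_\sY\sX))$. By (R4), it suffices to show $Q(\sV)=0$ for every reduced closed $\sV\subset\sY_0$. We use noetherian induction.

Choose an open $\sV^\circ$ and a lift as in Lemma~\ref{lem:N}(c). Rescale $\lambda$ to be primitive or trivial. Let $\widetilde\sV\subset[Y^+_\lambda/P]$ be the reduced closure of the lift. The map $\widetilde\sV\to\sV$ is proper, representable, and an isomorphism over $\sV^\circ$. By density, the limits of all points of $\widetilde\sV$ lie in $\sX$.

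We claim that $Q(\mathcal T)=0$ for every closed substack $\mathcal T\subset\widetilde\sV$. This is clear if $\lambda$ is trivial. Otherwise, a closed $P$-stable subscheme of $Y^+_\lambda$ is stable under the monoid $\A^1$. So $\mathcal T$ and the classical truncation of $\mathcal T\times_\sY\sX$ are contractions, and their centres have the same points. The claim follows from Proposition~\ref{prop:kan}(1) and (R4).

Let $\partial=\sV\smallsetminus\sV^\circ$, with preimage $\widetilde\partial\subset\widetilde\sV$. By (R4),
\[
Q(\sV)=Q(\widetilde\sV)\times_{Q(\widetilde\partial)}Q(\partial).
\]
Two terms vanish by the claim, and $Q(\partial)$ vanishes by induction.
\end{proof}

\subsection{Endomorphism rings}

\begin{prop}\label{prop:nil}
The maps $\Lambda_T(\sY')\to\Lambda_T(\sX')\leftarrow\Lambda_T(\sX)$ are maps of connective rings that are surjective with nilpotent kernel on $\pi_0$.
\end{prop}
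\begin{proof}
The rings $\Lambda_T(\sY')$ and $\Lambda_T(\sX')$ are the derived quotients of $\Lambda_T(\sY)$ and $\Lambda_T(\sX)$ by the $f_j$. Connectivity and surjectivity follow from \eqref{eq:rings}.

Let $\sV$ be $\sY'$ or $\sX$, and let $J\subset\pi_0\Lambda_T(\sV)$ be the kernel. An element of $J$ vanishes at the points of $\sX$, and its characteristic polynomial is invariant. Every orbit closure in $\sV$ meets $\sX$, so the element is nilpotent at every point of $\sV$. By Levitzki's theorem, $J^{\rk T}$ vanishes at every point, hence on $\sV_{\mathrm{red}}$.

The stack $\sV$ is noetherian with bounded structure sheaf. So it is obtained from $\sV_{\mathrm{red}}$ by finitely many square-zero extensions. Each of them induces a map on $\pi_0\Lambda_T$ with square-zero kernel. Hence $J$ is nilpotent.
\end{proof}

\begin{thm}\label{thm:trunc}
For truncating $E$, the map $E^\fg(\sX)\to\Ran E(\sX)$ is an $I$-equivalence. In particular, Theorem~\ref{thm:main} holds for $KH$.
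\end{thm}
\begin{proof}
Let $k=R[u_1,\dots,u_d]$, mapping to $\sO(\sY)$ by $u_j\mapsto f_j$ and to $R$ by $u_j\mapsto0$. Then $E'(\sC)=E(\sC\otimes_kR)$ is a $k$-linear localizing invariant, and
\[
(E')^\fg(\sY)=\colim_TE(\Lambda_T(\sY')),\qquad\Ran E'(\sY)=\Ran E(\sY').
\]
By Theorem~\ref{thm:smooth} and Proposition~\ref{prop:fg} applied to $E'$, the map
\[
\colim_TE(\Lambda_T(\sV))\longrightarrow\Ran E(\sV)
\]
is an $I$-equivalence for $\sV=\sY'$. By Propositions~\ref{prop:contract} and~\ref{prop:nil}, neither side changes on passing from $\sY'$ to $\sX'$, and then to $\sX$.
\end{proof}

\section{Atiyah--Segal completion for topological Hochschild invariants}\label{sec:thh}

\subsection{Descent along the bar resolution}
Call a functor $F$ from animated $R$-algebras to spectra \textbf{resolvable} if every $\Ran F(\sX^m)$ is connective and $|\Ran F(\sX^\bullet)|\simeq\Ran F(\sX)$.

Resolvable functors are closed under suspensions and extensions. They are also closed under limits of towers $\cdots\to F_1\to F_0=0$ with resolvable fibres. Indeed, a tower of connective spectra with connective fibres has connective limit, and such limits commute with realizations.

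\begin{lem}\label{lem:hodge}
For an $R$-module $C$ and $i\ge0$, the functor $F(A)=C\otimes_R\wedge^i\LL_{A/R}[i]$ is resolvable.
\end{lem}
\begin{proof}
Let $X'$ be $X$ or one of the $X^m$. By (R2), $\Ran F([X'/G])=\Tot F(X'\times G^\bullet)$. The projection to the nerve $G^\bullet$ filters $\wedge^i\LL_{X'\times G^\bullet}$, with pieces $\wedge^a\LL_{X'}\otimes\Omega^b_{G^\bullet}$ for $a+b=i$. The cosimplicial module $\Omega^1_{G^\bullet}$ corresponds to $\g^*[-1]$, so its $b$-th exterior power corresponds to $\Sym^b\g^*[-b]$. This is Bott's computation; see \cite{Tot}.

Thus $\Ran F([X'/G])$ has a finite filtration, natural in $X'$, with pieces
\[
R\Gamma\bigl(G,\ C\otimes\Sym^b\g^*\otimes\wedge^a\LL_{X'/R}[a]\bigr).
\]
They are connective for $X'=X^m$ by Lemma~\ref{lem:bar}(1). They commute with the realization by Lemma~\ref{lem:bar}(2).
\end{proof}

\begin{lem}\label{lem:thh}
For every closed subgroup $\Gamma\subset S^1$, the functor $THH_{h\Gamma}$ is resolvable.
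\end{lem}
\begin{proof}
The Postnikov filtration of $THH(R)$ induces an $S^1$-equivariant filtration of $THH(A)$, with pieces $HH(A/R)\otimes_R\pi_jTHH(R)[j]$. The Hochschild--Kostant--Rosenberg filtration refines these into pieces $\wedge^i\LL_{A/R}\otimes_R\pi_jTHH(R)[i+j]$ with trivial action \cite[\S2]{BMS}. Their homotopy orbits are filtered with pieces
\[
\wedge^i\LL_{A/R}\otimes_RH_l(B\Gamma,\pi_jTHH(R))[i+j+l].
\]
In each of the three filtrations the connectivity tends to infinity. So they are complete, also after taking orbits. Now apply Lemma~\ref{lem:hodge}.
\end{proof}

\subsection{The completion theorem}
Since $THH$ preserves filtered colimits of categories and realizations of rings, Proposition~\ref{prop:gen} and \eqref{eq:rings} give an equivalence of connective cyclotomic spectra
\begin{equation}\label{eq:thh}
THH(\sX)\simeq|THH(\sX^\bullet)|.
\end{equation}

\begin{thm}\label{thm:thh}
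The completion theorem holds for $\sX$ and each of $THH_{h\Gamma}$, $TC^-$, $TP$ and $TC$.
\end{thm}
\begin{proof}
Let $E=THH_{h\Gamma}$. By \eqref{eq:thh} and Lemma~\ref{lem:thh}, $D_E(\sX)=|D_E(\sX^\bullet)|$. This is $I$-acyclic by Theorem~\ref{thm:smooth}.

The functor $E\mapsto D_E(\sX)$ is exact and preserves limits. So the theorem holds for homotopy fixed points, and then for Tate constructions. It holds for $TC$ by the Nikolaus--Scholze fibre sequence \cite{NS}
\begin{equation}\label{eq:ns}
TC\to TC^-\to\prod_p(THH^{tC_p})^{hS^1}.\qedhere
\end{equation}
\end{proof}

\section{Atiyah--Segal completion for \texorpdfstring{$K$}{K}-theory}\label{sec:k}

Theorem~\ref{thm:trunc} concerns $E^\fg$, whereas Theorem~\ref{thm:thh} concerns $TC$ itself. We reconcile them to obtain the remaining assertion of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathfrak A$ be the class of $R$-linear localizing invariants $E$ for which $E^\fg(\sX)\to\Ran E(\sX)$ is an $I$-equivalence. If two terms of a fibre sequence lie in $\mathfrak A$, so does the third. By Theorem~\ref{thm:trunc}, $\mathfrak A$ contains all truncating invariants.

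Since $K^\fg=K$, we must show $K\in\mathfrak A$. The fibre of $K\to TC$ is truncating by the Dundas--Goodwillie--McCarthy theorem \cite{DGM,LT}. So it suffices to show $TC\in\mathfrak A$. Write $TC^\wedge$ for the profinite completion and $\Hom(\Q,-)$ for the mapping spectrum. There is a fibre sequence
\[
\Hom(\Q,TC)\to TC\to TC^\wedge .
\]

\textbf{Step 1: $TC^\wedge$ and $\Hom(\Q,THH_{hS^1})$ lie in $\mathfrak A$.} Let $\Phi$ be either one. It is obtained from $THH$ by an exact functor that takes connective cyclotomic spectra to $(-1)$-connective spectra; for $TC^\wedge$ see \cite[\S2]{CMM}. Such a functor preserves realizations of connective objects. By \eqref{eq:rings} and \eqref{eq:thh},
\[
\Phi^\fg(\sX)\simeq|\Phi^\fg(\sX^\bullet)|\qquad\text{and}\qquad\Phi(\sX)\simeq|\Phi(\sX^\bullet)|.
\]
So $\Phi^\fg(\sX)\to\Phi(\sX)$ is an $I$-equivalence, by Proposition~\ref{prop:fg}. The map $\Phi(\sX)\to\Ran\Phi(\sX)$ is one too, because $\Phi$ is built by cofibres and limits from invariants in Theorem~\ref{thm:thh}.

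\textbf{Step 2: $\Hom(\Q,TP)$ is truncating.} On connective rings the last term of \eqref{eq:ns} is profinitely complete. So $\Hom(\Q,TC)\to\Hom(\Q,TC^-)$ is an equivalence on them, and its fibre is truncating.

Let $A$ be connective, and consider relative terms for $A\to\pi_0A$. Relative $TC$ equals relative $K$-theory, which is bounded below. So the relative term of $\Hom(\Q,TC^-)$ is bounded below. The fibre sequence
\begin{equation}\label{eq:norm}
\Hom(\Q,THH_{hS^1})[1]\to\Hom(\Q,TC^-)\to\Hom(\Q,TP)
\end{equation}
shows the same for $\Hom(\Q,TP)$. On connective rings this invariant equals $\Hom(\Q,THH)^{tS^1}$, a module over $\Q^{tS^1}$. Its relative term is thus both $2$-periodic and bounded below, so it is zero.

\textbf{Step 3: conclusion.} By Steps 1 and 2 and \eqref{eq:norm}, $\Hom(\Q,TC^-)$ lies in $\mathfrak A$. It differs from $\Hom(\Q,TC)$ by a truncating invariant, so $\Hom(\Q,TC)\in\mathfrak A$. Together with Step 1 this gives $TC\in\mathfrak A$.\qed

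\section{Applications}\label{sec:apps}

\subsection{Motivic filtrations}
The motivic filtration of Elmanto--Morrow \cite{EM} and Bouis \cite{Bou} extends to derived algebraic spaces, and is complete on those that are noetherian of finite dimension \cite[Appendix C]{EKS}. Following \cite{EKS}, define $\Z(j)^{\mathrm{mot}}(\sX)$ by right Kan extension. Filter $K(\sX)$ by pulling back $\Ran\mathrm{Fil}^\star_{\mathrm{mot}}K(\sX)$ along $K(\sX)\to\Ran K(\sX)$.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
By (R2), $\Ran\mathrm{Fil}^\star_{\mathrm{mot}}K(\sX)$ is computed on the \v Cech nerve of $H\times^GX\to\sX$. Its terms are noetherian of finite dimension, so the filtration is complete. By Theorem~\ref{thm:main}, its underlying spectrum is $K(\sX)^\wedge_I$. The pulled back filtration on $K(\sX)$ has the same quotients, hence the same completion.
\end{proof}

Likewise, the filtration of \cite{BMS,AMMN} on $p$-adic $TC$ of animated rings is complete, so our theorems give the following.

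\begin{cor}
For $\sX$ as in Theorem~\ref{thm:main} or~\ref{thm:smooth}, the spectrum $TC(\sX;\Z_p)^\wedge_I$ has a complete filtration with graded pieces the syntomic cohomology $\Z_p(j)(\sX)[2j]$ of the $p$-adic completion of $\sX$.
\end{cor}

\subsection{Classifying stacks}
We can also read \eqref{eq:as} as a computation of its right side. The next result extends the formula of \cite{AI} from $GL_n$ to all split reductive groups.

\begin{cor}
Let $G$ be split reductive with representation ring $\mathcal R(G)$. For every commutative ring $A$,
\[
\pi_i\Ran K(BG_A)\cong\lim_m\ \mathcal R(G)/I^m\otimes_\Z K_i(A).
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:smooth}(1) to $X=\Spec\Z$ and $E=K(-\otimes_\Z A)$. The $\nabla(\mu)$ form a full exceptional collection in $\Perf(BG)$, so $\pi_iE(BG)=\mathcal R(G)\otimes K_i(A)$.

The ring $\mathcal R(G)$ is noetherian, so its Koszul complexes on powers of generators of $I$ are pro-isomorphic to $\{\mathcal R(G)/I^m\}$. By Artin--Rees, this tower is pro-isomorphic to its image in the corresponding tower for a maximal torus, which is torsion-free. Hence the Koszul homology of $\mathcal R(G)\otimes K_i(A)$ is pro-zero in positive degrees. In degree zero it is pro-isomorphic to the surjective tower in the statement. The formula follows.
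\end{proof}

\end{document}
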